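\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lmt}{\longmapsto}

\begin{document}

\title[Universal bundle and Bott--Tolman--Weitsman classes]
{Universal bundle and Bott--Tolman--Weitsman classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact simply connected Lie group, $\Phi:K^{2g}\lra K$ the product of commutators
and $\beta$ a central element. The equivariant cohomology of $\Phi^{-1}(\beta)$ contains the
generators of Bott, Tolman and Weitsman, and also the K\"unneth components of the characteristic
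classes of the universal bundle. Racani\`ere proved that the two families agree, by a computation
with simplicial differential forms and Fox derivatives.

I give a proof which rests on gluing two bundles and on the formula for the boundary of a product
of two chains. It does not require $\beta$ to be a regular value.
\end{abstract}

\maketitle

\section*{Index of notation}

\begin{tabular}{ll}
$K$, $K_c$ & Compact, connected, simply connected Lie group; $K/Z(K)$\\
$\beta$ & Element of the centre $Z(K)$\\
$X_K$ & Borel construction $EK\times_K X$ of a $K$-space $X$\\
$\Delta$ & Closed disc, with oriented boundary $S^1=\RR/\ZZ$\\
$W$ & Wedge of $2g$ circles $x_1,\ldots,x_{2g}$, where $g\geq 2$\\
$\F$, $R$ & Free group $\pi_1(W)$; its element $\prod_{i=1}^g[x_{2i-1},x_{2i}]$\\
$\Sigma$ & Closed surface obtained by attaching $\Delta$ to $W$ along $R$\\
$\delta$ & Connecting homomorphism in the cohomology of a pair
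\end{tabular}

\section{Introduction}

Homology and cohomology are singular, with real coefficients.

The group $K$ acts by conjugation on itself and on $K^{2g}=\Hom(\F,K)$. Consider the equivariant map
$$\Phi:K^{2g}\lra K,\qquad \rho\lmt\rho(R),$$
its level set $Y_\beta=\Phi^{-1}(\beta)$, and the restriction
$\kappa:H^*_K(K^{2g})\lra H^*_K(Y_\beta)$. The quotient $Y_\beta/K$ is the moduli space of flat
connections on the punctured surface with holonomy $\beta$ around the puncture.

Two families of classes live in $H^*_K(Y_\beta)$. The first is due to Bott, Tolman and Weitsman
\cite{BTW}. It consists of the images under $\kappa$ of generators $c_j,b^K_{j,i}$ of
$H^*_K(K^{2g})$, and of classes $a_j$ obtained by restricting to $Y_\beta$ primitives of certain
cocycles $\Phi^*\bar b_j$. The second, $c'_j,b'_{j,i},a'_j$, is read off from the characteristic
classes of the universal bundle over $\Sigma\times Y_\beta$. For $K=\mathbf{SU}(n)$ it goes back to
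Atiyah and Bott \cite{AB} and to Biswas and Raghavendra \cite{BR}. Both families are defined below.
My purpose is to give a short proof of the following statement.

\medskip
\noindent\textbf{\textit{Theorem \ref{main}.\,---\,}}{\itshape
For every $\beta$ in the centre of $K$,
$$c'_j=\kappa(c_j),\qquad b'_{j,i}=\kappa(b^K_{j,i}).$$
For every choice of $\bar b_j$, the cocycle $\Phi^*\bar b_j$ has a primitive for which
$$a_j=a'_j.$$
If $\beta$ is a regular value of $\Phi$, this holds with equivariant differential forms as well as
with singular cochains.}
\medskip

For a regular value, that is when $K$ acts locally freely on $Y_\beta$, this is the main theorem of
Racani\`ere \cite[Theorem 3.2]{Ra}; see also \cite{Ra0} for $\mathbf{SU}(n)$. His proof follows
Jeffrey \cite{Jef}. It realises the classifying maps simplicially, represents $c_j$ by the
equivariant Bott--Shulman forms, and pairs these with a fundamental cycle written with Fox
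derivatives. Meinrenken \cite{Me} constructs explicit primitives for surfaces with several boundary
components. The proof below needs no explicit form, no connection and no simplicial model. It shows
that $\delta a'_j$ is the pull-back of a class of the pair $(K,\beta)$, by evaluating one
characteristic class on one cycle in two ways.

Several ingredients are borrowed. The bundles are those of \cite{Jef} and \cite{Ra}, and the first
two relations are obtained by restricting to circles, as in \cite{Ra}. Lemma~\ref{suspension} is the
classical fact that suspension inverts transgression. Meinrenken \cite[Section 2.2]{Me} observes
that $a_j$ depends only on a relative cohomology class. The boundary formula I use is a homological
counterpart of Stokes' theorem for integration over the surface, which Jeffrey applies on the
extended moduli space \cite[Section 8]{Jef}. What I add is the gluing argument of
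Section~\ref{sec:proofs}, which replaces the computation with forms.

Section~\ref{sec:btw} defines the first family. Section~\ref{sec:univ} defines the second and
deduces the Theorem from a lemma. That lemma and Lemma~\ref{suspension} are proved in
Section~\ref{sec:proofs}.

\section{Generators coming from the moment map}\label{sec:btw}

My signs are those given by integration of forms:
$$\langle\delta u,m\rangle=\langle u,\partial m\rangle,\qquad
\langle u\otimes v,s\times m\rangle=\langle u,s\rangle\langle v,m\rangle.$$

Let $\pi:EK\lra BK$ be the classifying bundle. Pick $e\in EK$ and identify $K$ with the fibre $eK$.
By Borel's theorem \cite{Bo}, $H^*(K)$ is an exterior algebra on primitive classes $b_1,\ldots,b_r$
of odd degree, and $H^*(BK)$ is a polynomial algebra on transgressions $c_1,\ldots,c_r$ of these
classes. Viewing $c_j$ in $H^*(BK,\pi(e))$, transgression means that
\begin{equation}\label{transgression}
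\pi^*c_j=-\delta b_j\quad\mbox{in }H^*(EK,K).
\end{equation}
The sign is a convention, chosen to agree with \cite[Lemma 3.5]{Ra}. With the other one, the class
$b_j^K$ below would extend $-b_j$ and nothing else would change.

For a $K$-equivariant principal $K$-bundle $P$, I write $c_j(P)$ for the equivariant characteristic
class, that is the characteristic class of $P_K$. As $Z(K)$ is finite, $H^*(BK_c)=H^*(BK)$. So
$c_j(P)$ is also defined for principal $K_c$-bundles, and $c_j(P/Z(K))=c_j(P)$ for a $K$-bundle $P$.

Let $D\lra S^1\times K$ be the principal $K$-bundle
$$D=(\RR\times K\times K)/\bigl((t,x,k)\sim(t+1,x,xk)\bigr),$$
made equivariant by $\ell\cdot[t,x,k]=[t,\ell x\ell^{-1},\ell k]$. Over $\{0\}\times K$ it is pulled
back from the equivariant bundle $K\lra\{\mathrm{point}\}$, whose Borel construction is $EK\lra BK$.
Hence
\begin{equation}\label{defb}
c_j(D)=1\otimes c_j+dt\otimes b_j^K
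\end{equation}
for a unique $b_j^K\in H^*_K(K)$. This is the definition of $b_j^K$ given in
\cite[proof of Proposition 2.1]{Ra}.

\begin{lemm}\label{suspension}
The image of $b_j^K$ in $H^*(K)$ is $b_j$.
\end{lemm}

The proof is in Section~\ref{sec:proofs}. Put $b_{j,i}^K=pr_i^*b_j^K$, where $pr_i:K^{2g}\lra K$ is
the $i$-th projection. By the Lemma and the Leray--Hirsch theorem, the $c_j$ and the $b_{j,i}^K$
generate the ring $H^*_K(K^{2g})$.

The point $\beta$ is fixed, so $H^*_K(K)\lra H^*_K(\beta)=H^*(BK)$ is onto. Its target vanishes in
odd degrees. Therefore $b_j^K$ has a unique lift
$$\hat b_j\in H^*_K(K,\beta).$$

To define $a_j$, I need a complex $(C^*_K(X),d)$ for $X=\{\beta\},K,Y_\beta,K^{2g}$. One may take
the singular cochains of $X_K$, as in \cite{BTW}. When $\beta$ is a regular value one may instead
take the Cartan complex, as in \cite{Ra}. In both cases the following holds for the pairs
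$(X,B)=(K,\beta)$ and $(K^{2g},Y_\beta)$:
\begin{quote}
the restriction $C^*_K(X)\lra C^*_K(B)$ is onto, and the resulting long exact sequence is, naturally,
that of the pair $(X_K,B_K)$.
\end{quote}
For forms, surjectivity comes from an invariant tubular neighbourhood and a cut-off function. The
rest is the equivariant de Rham theorem \cite{GS} with the five lemma.

Let $\bar b_j\in C^*_K(K)$ be a cocycle which represents $b_j^K$ and restricts to zero on $\beta$.
As a relative cocycle it represents $\hat b_j$. In the Cartan complex any representative of $b_j^K$
will do, because a point carries no non-zero equivariant form of odd degree. If
\begin{equation}\label{defa}
d\bar a_j=\Phi^*\bar b_j,\qquad \bar a_j\in C^*_K(K^{2g}),
\end{equation}
then $\bar a_j$ restricts to a cocycle on $Y_\beta$. Its class is $a_j\in H^*_K(Y_\beta)$. The
existence of $\bar a_j$ will be part of the proof.

\begin{theo}[Bott, Tolman and Weitsman]\label{btw}
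Whatever the choice of singular cochains $\bar b_j,\bar a_j$ as above, the $a_j$ and the image of
$\kappa$ generate the ring $H^*_K(Y_\beta)$.
\end{theo}

This is \cite[Theorem 3]{BTW}, read with real coefficients, for the quasi-Hamiltonian space $K^{2g}$
of \cite{AMM} with moment map $\beta^{-1}\Phi$. I only use it for Corollary~\ref{generation}.

\section{Classes coming from the universal bundle}\label{sec:univ}

All the bundles I need come from one construction. Let $S$ be a connected finite complex with a base
point, and $\widetilde S$ its universal cover. Let $X$ be a compact $K$-space with a continuous
equivariant map
$$X\lra\Hom(\pi_1S,K_c),\qquad x\lmt\rho_x.$$
Set
$$P(S,X)=(\widetilde S\times X\times K_c)/\pi_1S,\qquad
p\cdot(\sigma,x,k)=(p\sigma,x,\rho_x(p)k).$$
This is a principal $K_c$-bundle over $S\times X$. It is $K$-equivariant for the action
$\ell\cdot[\sigma,x,k]=[\sigma,\ell x,\ell k]$.

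The construction is natural. Let $f:S\lra S'$ be a based map, with based lift $\tilde f$, and let
$u:X\lra X'$ be an equivariant map with $\rho_x=\rho_{u(x)}\circ f_*$ for all $x$. Then
\begin{equation}\label{natural}
P(S,X)\lra P(S',X'),\qquad[\sigma,x,k]\lmt[\tilde f(\sigma),u(x),k]
\end{equation}
is a map of equivariant principal bundles over $f\times u$. These maps are compatible with
composition.

For example, let $x\in K$ send the generator of $\pi_1S^1$ to the image of $x$ in $K_c$. Then
$P(S^1,K)=D/Z(K)$. Next, $\beta$ is trivial in $K_c$, so each point of $Y_\beta$ gives a homomorphism
from $\pi_1\Sigma=\langle x_1,\ldots,x_{2g}\,;R\rangle$ to $K_c$. The \emph{universal bundle} is
$$E=P(\Sigma,Y_\beta).$$

Let $\chi:(\Delta,S^1)\lra(\Sigma,W)$ be the characteristic map of the $2$-cell, so that
$\chi|_{S^1}$ is the based loop $R$. Orient $\Sigma$ by this cell: $\chi_*[\Delta]$ is the image of
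$[\Sigma]$ in $H_2(\Sigma,W)$. Let $\mathcal V\in H^2(\Sigma)$ be dual to $[\Sigma]$, and let
$\alpha_1,\ldots,\alpha_{2g}\in H^1(\Sigma)$ be dual to $x_1,\ldots,x_{2g}$. The second family is
defined by
\begin{equation}\label{kunneth}
c_j(E)=1\otimes c'_j+\sum_{i=1}^{2g}\alpha_i\otimes b'_{j,i}+\mathcal V\otimes a'_j.
\end{equation}

\begin{theo}\label{main}
For every $\beta$ in the centre of $K$,
$$c'_j=\kappa(c_j),\qquad b'_{j,i}=\kappa(b^K_{j,i}).$$
For every choice of $\bar b_j$, the cocycle $\Phi^*\bar b_j$ has a primitive for which
$$a_j=a'_j.$$
If $\beta$ is a regular value of $\Phi$, this holds with equivariant differential forms as well as
with singular cochains.
\end{theo}

The second part depends on the following Lemma, also proved in Section~\ref{sec:proofs}.

\begin{lemm}\label{key}
In $H^*_K(K^{2g},Y_\beta)$ one has $\delta a'_j=\Phi^*\hat b_j$.
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{main}]
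View $x_i$ as a map $S^1\lra\Sigma$. By (\ref{natural}), the bundles $(x_i\times\id)^*E$ and
$(\id\times pr_i)^*P(S^1,K)$ over $S^1\times Y_\beta$ are isomorphic. Taking $c_j$ of both and using
(\ref{kunneth}) and (\ref{defb}) gives
$$1\otimes c'_j+dt\otimes b'_{j,i}=1\otimes\kappa(c_j)+dt\otimes\kappa(b^K_{j,i}).$$
This is the first part.

Now take a cocycle representing $a'_j$ and extend it to an element $u$ of $C^*_K(K^{2g})$. The
relative cocycles $du$ and $\Phi^*\bar b_j$ represent $\delta a'_j$ and $\Phi^*\hat b_j$. By
Lemma~\ref{key}, $\Phi^*\bar b_j-du=dv$ for some $v\in C^*_K(K^{2g})$ which restricts to zero on
$Y_\beta$. Then $\bar a_j=u+v$ solves (\ref{defa}), and its restriction to $Y_\beta$ is the chosen
representative of $a'_j$.
\end{proof}

\begin{rema}
Solutions of (\ref{defa}) differ by arbitrary cocycles on $K^{2g}$. So the possible classes $a_j$
are exactly the elements of $a'_j+\mathrm{im}\,\kappa$ of the same degree as $a'_j$. Unlike the
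methods of \cite{Jef,Me,Ra}, the proof gives no closed formula for $\bar a_j$.
\end{rema}

Theorems~\ref{btw} and \ref{main} together give the application made in \cite{Ra}.

\begin{coro}\label{generation}
For every central $\beta$, the classes $c'_j,b'_{j,i},a'_j$ generate the ring $H^*_K(Y_\beta)$.
\end{coro}

\section{Proof of Lemma~\ref{suspension} and Lemma~\ref{key}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{suspension}]
Let $I=[0,1]$. Since $EK$ is contractible, there is a map $h:I\times K\lra EK$ with $h(0,x)=ex$ and
$h(1,x)=e$. The map $(t,x,k)\lmt h(t,x)k$ takes the same value at $(0,x,k)$ and at $(1,x,xk)$. It
therefore defines a map of principal bundles $D\lra EK$, and $\pi\circ h$ classifies $D$ once
equivariance is forgotten.

Let $n$ be a cycle in $K$ of the degree of $b_j$. The boundary of $h_*(I\times n)$ is $n_0-n$, where
$n_0$ is a cycle of positive degree supported at a point. By (\ref{defb}) and (\ref{transgression}),
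\begin{align*}
\langle b_j^K,n\rangle=\langle c_j(D),[S^1]\times n\rangle
&=\langle\pi^*c_j,h_*(I\times n)\rangle\\
&=-\langle b_j,n_0-n\rangle=\langle b_j,n\rangle.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
I first glue bundles over three spaces of the form $N=(A\times X)\cup(S\times B)\subset S\times X$.
They are given by the following table, whose last column describes $\rho_x:\pi_1A\lra K_c$ for
$x\in X$.
$$\begin{array}{c|c|c|l}
 & (S,A) & (X,B) & \rho_x\ \mbox{(modulo the centre)}\\ \hline
N_1 & (\Sigma,W) & (K^{2g},Y_\beta) & x_i\lmt pr_i(x)\\
N_2 & (\Delta,S^1) & (K^{2g},Y_\beta) & \mbox{generator}\lmt\Phi(x)\\
N_3 & (\Delta,S^1) & (K,\beta) & \mbox{generator}\lmt x
\end{array}$$
In each row, $\rho_x$ factors through $\pi_1S$ when $x\in B$. By (\ref{natural}), the restrictions
of $P(A,X)$ and $P(S,B)$ to $A\times B$ are both identified with $P(A,B)$. Clutching them along this
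compact subspace gives an equivariant principal $K_c$-bundle $P_\nu$ over $N_\nu$, for $\nu=1,2,3$.
Note that
$$P_1|_{\Sigma\times Y_\beta}=E,\qquad P_3|_{S^1\times K}=D/Z(K).$$

Consider the maps
$$N_1\xleftarrow{\ \chi\times\id\ }N_2\xrightarrow{\ \id\times\Phi\ }N_3.$$
On each of the two pieces of $N_2$ they are covered by bundle maps (\ref{natural}). These agree over
$S^1\times Y_\beta$, by compatibility with composition. Hence
\begin{equation}\label{pullback}
(\chi\times\id)^*c_j(P_1)=c_j(P_2)=(\id\times\Phi)^*c_j(P_3).
\end{equation}

For a relative $2$-cycle $s$ of $(S,A)$ and a relative cycle $m$ of $(X_K,B_K)$, the chain
$$\partial(s\times m)=\partial s\times m+s\times\partial m$$
is a cycle in $N_K=(A\times X_K)\cup(S\times B_K)$. Its homology class is the image of $[s]\times[m]$
under the boundary map of the pair $(S\times X_K,N_K)$. So the number
$$J_\nu(s,m)=\langle c_j(P_\nu),\,\partial s\times m+s\times\partial m\rangle$$
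depends only on the relative homology classes of $s$ and $m$.

Now let $m$ be any relative cycle of $((K^{2g})_K,(Y_\beta)_K)$ of the degree of $b_j$. By
(\ref{pullback}),
\begin{equation}\label{twoways}
J_1(\chi_*[\Delta],m)=J_2([\Delta],m)=J_3([\Delta],\Phi_*m).
\end{equation}
On the left, $\chi_*[\Delta]$ is represented by the absolute cycle $[\Sigma]$. The term
$\partial s\times m$ drops out, and (\ref{kunneth}) gives
$$J_1(\chi_*[\Delta],m)=\langle c_j(E),[\Sigma]\times\partial m\rangle
=\langle a'_j,\partial m\rangle=\langle\delta a'_j,m\rangle.$$
On the right, the class of $\Phi_*m$ is represented by an absolute cycle $n$ of $K_K$, because
$\{\beta\}_K$ is a retract of $K_K$. This time the other term drops out, and (\ref{defb}) gives
$$J_3([\Delta],\Phi_*m)=\langle c_j(D),[S^1]\times n\rangle
=\langle b_j^K,n\rangle=\langle\Phi^*\hat b_j,m\rangle.$$
By (\ref{twoways}), $\delta a'_j$ and $\Phi^*\hat b_j$ take the same value on every $m$. As the
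coefficients form a field, the two classes are equal.
\end{proof}

\end{document}
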